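\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newcommand\cH{{\mathcal H}}
\newcommand\cF{{\mathcal F}}
\newcommand\eps{\varepsilon}

\title{On Berge paths and Berge cycles in linear hypergraphs and shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-shadow of a hypergraph is the family of $t$-sets contained in its hyperedges. We prove an exact Erd\H{o}s--Gallai theorem for all shadows. Let $2\le t\le r$ and let $k$ be large in terms of $r$. If an $n$-vertex hypergraph with hyperedges of size at most $r$ has no Berge cycle of length at least $k$, then its $t$-shadow has at most $\frac{n-1}{k-2}\binom{k-1}{t}$ members. We prove the corresponding bound for Berge paths and characterize equality in both cases. For large $k$, the case $t=r$ gives the theorems of Gy\H{o}ri, Katona and Lemons and of F\"uredi, Kostochka and Luo. The case $t=2$ gives sharp bounds for linear hypergraphs of every uniformity, extending a theorem of Gy\H{o}ri and Salia on paths in linear triple systems.

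We also treat connected and $2$-connected linear hypergraphs of uniformity at least $3$. In contrast with graphs, connectivity asymptotically halves the extremal number.
\end{abstract}

\section{Introduction}

A hypergraph $\cH$ has \emph{rank at most $r$} if each hyperedge has at most $r$ vertices, and it is an \emph{$r$-graph} if its hyperedges are distinct $r$-sets. It is \emph{linear} if any two hyperedges share at most one vertex. We write $e(\cH)$ for the number of hyperedges. The \emph{$t$-shadow} $\partial_t\cH$ consists of the $t$-sets that lie in some hyperedge. We regard $\partial_2\cH$ as a graph on $V(\cH)$.

A \emph{Berge-$P_k$} is a sequence $v_1h_1v_2\dots h_{k-1}v_k$ of distinct vertices and distinct hyperedges with $v_i,v_{i+1}\in h_i$. One more hyperedge containing $v_k$ and $v_1$ turns it into a \emph{Berge cycle of length $k$}. The listed vertices and hyperedges are called \emph{defining}. The \emph{incidence graph} $I(\cH)$ joins each hyperedge to the vertices it contains. We call $\cH$ \emph{connected} or \emph{$2$-connected} if $I(\cH)$ is.

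The starting point of the subject is the following theorem on graphs.

\begin{thm}[Erd\H{o}s and Gallai \cite{EG}]
Let $k\ge3$. An $n$-vertex graph with no path on $k$ vertices has at most $(k-2)n/2$ edges. An $n$-vertex graph with no cycle of length at least $k$ has at most $(k-1)(n-1)/2$ edges.
\end{thm}

Both statements have been extended to $r$-graphs.

\begin{thm}[Gy\H{o}ri, Katona, Lemons \cite{GKL}; F\"uredi, Kostochka, Luo \cite{FKL}]\label{old}
Let $k\ge r+3\ge6$ and let $\cH$ be an $n$-vertex $r$-graph. If $\cH$ has no Berge-$P_k$, then $e(\cH)\le\frac{n}{k-1}\binom{k-1}{r}$. If $\cH$ has no Berge cycle of length at least $k$, then $e(\cH)\le\frac{n-1}{k-2}\binom{k-1}{r}$.
\end{thm}

Kopylov \cite{K} solved the graph problems for connected and $2$-connected hosts. Hypergraph versions were proved by F\"uredi, Kostochka and Luo \cite{FKL2} and by Gy\H{o}ri, Salia and Zamora \cite{GSZ}, and were recently sharpened as follows.

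\begin{thm}[Zhao, Gerbner and Zhou \cite{ZGZ}]\label{zgz}
Let $k\ge2r+2\ge8$ and let $n$ be sufficiently large. The largest size of a connected $n$-vertex $r$-graph with no Berge-$P_k$ is
\[
\binom{\lfloor k/2\rfloor-1}{r-1}(n-\lceil k/2\rceil)+\binom{\lceil k/2\rceil}{r}.
\]
\end{thm}

They also proved a similar theorem for long Berge cycles in $2$-connected $r$-graphs. Shorter paths were treated by Zhang, Broersma, Gy\H{o}ri, Tompkins and Wang \cite{ZBGTW} and by Li and Luo \cite{LL}.

Much less is known for linear hypergraphs. The reduction to graphs used in \cite{FKL,ZGZ} represents each hyperedge by at most one of its pairs, so for a linear $r$-graph it loses a factor of $\binom r2$. To our knowledge, a sharp bound for long paths was known only for triple systems.

\begin{thm}[Gy\H{o}ri and Salia \cite{GS}]\label{gs}
Let $k\ge5$. A linear $3$-graph on $n$ vertices with no Berge-$P_k$ has at most $(k-2)n/6$ hyperedges.
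\end{thm}

Their proof bounds the $2$-shadow of a linear hypergraph of rank at most $3$. The size of the $2$-shadow of a hypergraph with a forbidden Berge copy was also studied by Lu and Wang \cite{LW}, under the name of cover Tur\'an number.

Our main result is that, for large $k$, the Erd\H{o}s--Gallai bounds hold exactly for every shadow of every hypergraph of bounded rank. There is no condition on $n$.

\begin{thm}\label{cycles}
For every $r\ge2$ there is $k_0(r)$ such that the following holds for all $k\ge k_0(r)$ and $2\le t\le r$. If $\cH$ is an $n$-vertex hypergraph of rank at most $r$ with no Berge cycle of length at least $k$, then
\[
|\partial_t\cH|\le\frac{n-1}{k-2}\binom{k-1}{t}.
\]
For $n\ge2$, equality holds if and only if $\partial_2\cH$ is connected and each of its blocks has $k-1$ vertices, all of whose $t$-subsets belong to $\partial_t\cH$.
\end{thm}

\begin{thm}\label{paths}
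Let $k>k_0(r)$ and $2\le t\le r$. If $\cH$ is an $n$-vertex hypergraph of rank at most $r$ with no Berge-$P_k$, then
\[
|\partial_t\cH|\le\frac{n}{k-1}\binom{k-1}{t}.
\]
Equality holds if and only if each component has $k-1$ vertices, all of whose $t$-subsets belong to $\partial_t\cH$.
\end{thm}

These do not follow by applying the known theorems to $\partial_t\cH$, since a cycle in the shadow may use the same hyperedge of $\cH$ several times. For large $k$, they contain Theorem \ref{old} as the case $t=r$ and Theorem \ref{gs} as the case $t=2$, $r=3$. Double counting gives the following consequence.

\begin{cor}\label{design}
Let $k>k_0(r)$ and $2\le t\le r$. Let $\cH$ be an $n$-vertex $r$-graph in which every $t$-set lies in at most $\lambda$ hyperedges. If $\cH$ has no Berge-$P_k$, or no Berge cycle of length at least $k$, then, respectively,
\[
e(\cH)\le\frac{\lambda n}{k-1}\cdot\frac{\binom{k-1}{t}}{\binom rt}
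\qquad\text{or}\qquad
e(\cH)\le\frac{\lambda(n-1)}{k-2}\cdot\frac{\binom{k-1}{t}}{\binom rt}.
\]
For linear $r$-graphs, these bounds are $\frac{(k-2)n}{r(r-1)}$ and $\frac{(k-1)(n-1)}{r(r-1)}$.
\end{cor}

The bounds are attained whenever a $t$-$(k-1,r,\lambda)$ design exists and $k-1\mid n$, respectively $k-2\mid n-1$. By Wilson \cite{W} and Keevash \cite{Kee}, such designs exist for all large $k$ that satisfy the divisibility conditions.

We next turn to connected hosts. In the extremal hypergraph for Theorem \ref{zgz}, almost every hyperedge has $r-1$ vertices in one small set. This is impossible in a linear hypergraph when $r\ge3$, and the answer takes a different form. A \emph{Steiner system} $S(2,r,v)$ is an $r$-graph on $v$ vertices in which every pair lies in exactly one hyperedge.

\begin{thm}\label{conn}
Let $r\ge3$, let $k$ be large in terms of $r$, and let $n$ be large in terms of $k$. If $\cH$ is a connected linear $r$-graph on $n$ vertices with no Berge-$P_k$, then
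\[
e(\cH)\le\frac{\lfloor k/2\rfloor(n-1)}{r(r-1)}+C_{r,k},
\]
where $C_{r,k}$ does not depend on $n$, and $C_{r,k}=0$ for even $k$.
\end{thm}

If an $S(2,r,\lfloor k/2\rfloor)$ exists, this is sharp up to an additive constant. If also $k$ is even and $k/2-1$ divides $n-1$, it is exact. For every large $k$, it is asymptotically sharp as $k\to\infty$.

\begin{thm}\label{twoconn}
Let $r\ge3$, let $k$ be large in terms of $r$, and let $n$ be large in terms of $k$. The largest size of a $2$-connected linear $r$-graph on $n$ vertices with no Berge cycle of length at least $k$ is
\[
\Bigl(\frac k2+O(\sqrt k)\Bigr)\frac{n}{r(r-1)},
\]
where the implied constant depends only on $r$.
\end{thm}

Our proof of Theorem \ref{cycles} begins with a contraction argument of the kind Mader \cite{M68} used for graph minors. It shows that in a smallest counterexample every edge of the $2$-shadow lies in at least about $k/2$ triangles. This gives enough freedom to lengthen paths without repeating a hyperedge. We then count the edges that leave a longest cycle, as Bondy \cite{B} did for graphs and Gy\H{o}ri and Salia \cite{GS} did for triple systems. The count produces an almost complete subgraph on about $k$ vertices, from which we build a long Berge cycle.

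Section \ref{s2} contains the tools. Theorems \ref{cycles} and \ref{paths} are proved in Section \ref{s3}, Theorem \ref{conn} in Section \ref{s4}, and Theorem \ref{twoconn} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Throughout, $r$ is fixed and $k$ is large in terms of $r$. Constants in $O(\cdot)$ depend only on $r$, and those in $O_k(\cdot)$ may also depend on $k$. We put
\[
\eps=\frac1{1000r},\qquad m=\Bigl\lfloor\frac{\eps k}{2r}\Bigr\rfloor.
\]
Hyperedges are nonempty, and in Sections \ref{s2} and \ref{s3} they may be repeated. Adjacency and neighbours of vertices refer to $\partial_2\cH$. The \emph{restriction} of $\cH$ to a vertex set $U$ has the nonempty sets $h\cap U$ as hyperedges. Every Berge path or cycle in a restriction gives one in $\cH$.

We call the elements of $I(\cH)$ \emph{nodes}, and reserve the word \emph{vertex} for vertices of $\cH$. Berge cycles are identified with cycles of $I(\cH)$, and $V(C)$ denotes the set of vertices on a path or cycle $C$. A path of $I(\cH)$ with $k$ vertices on it contains a Berge-$P_k$.

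An \emph{ear} of a cycle $C$ is a path in $I(\cH)$ that meets $C$ exactly in its two ends. Its \emph{weight} is the number of its inner vertices. If the weight exceeds the number of vertices strictly inside one of the two arcs between its ends, then replacing that arc gives a longer Berge cycle.

For a block $Q$ of $I(\cH)$, let $\cH_Q$ be the hypergraph with incidence graph $Q$, and let $n_Q$ be its number of vertices. A \emph{cut hyperedge} is a hyperedge that belongs to more than one block. Any other hyperedge lies in one block together with all its vertices.

\begin{lemma}\label{blocks}
If $\cH$ has $n$ vertices and $c$ cut hyperedges, then $\sum_Q(n_Q-1)\le n-1-c$. Equality implies that $\cH$ is connected.
\end{lemma}

\begin{proof}
Let $\omega$ be the number of components of $I(\cH)$, and let $b_h$ be the number of blocks containing the hyperedge $h$. We have $\sum_Q(|Q|-1)=n+e(\cH)-\omega$, where $|Q|$ counts nodes. Hence $\sum_Q(n_Q-1)+\sum_h(b_h-1)=n-\omega$.
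\end{proof}

Let $\cH$ have rank at most $r$, and let $\cF$ be a set of hyperedges. A pair of vertices is \emph{$\cF$-blocked} if it lies in a member of $\cF$. A vertex is \emph{$\cF$-bad} if it lies in more than $\eps k$ such pairs. There are at most $r^2|\cF|/2$ blocked pairs, and therefore at most $r^2|\cF|/(\eps k)$ bad vertices.

The next lemma is our tool for lengthening paths.

\begin{lemma}\label{detour}
Let $\cH$ have rank at most $r$, let $\cF$ be a set of at most $2k$ hyperedges, and let $Y$ be a set of vertices. Let $u$ and $v$ be adjacent vertices, each lying in at most $2\eps k$ pairs that are $\cF$-blocked. Suppose that every neighbour of $u$ has at least $5\eps k$ common neighbours with $u$ outside $Y$. Then there is a Berge path from $v$ to $u$ that uses no member of $\cF$ and has at least $m$ inner vertices, all of them neighbours of $u$ outside $Y$.
\end{lemma}

\begin{proof}
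Put $w_0=v$. Suppose that $w_0g_1w_1\dots g_iw_i$ has been constructed, where $i\le m$. Choose a common neighbour $w_{i+1}\notin Y$ of $u$ and $w_i$ such that $w_{i+1}$ is not bad, $w_{i+1}\notin g_1\cup\dots\cup g_i$, and neither $uw_{i+1}$ nor $w_iw_{i+1}$ is blocked. These conditions exclude at most $O(1)+rm+4\eps k<5\eps k$ vertices. Let $g_{i+1}$ be a hyperedge containing $w_i$ and $w_{i+1}$. It differs from $g_1,\dots,g_i$ and is not in $\cF$.

Finally, take a hyperedge $g$ containing $w_{m+1}$ and $u$. Again $g\notin\cF\cup\{g_1,\dots,g_m\}$. If $g\ne g_{m+1}$, we finish the path with $w_{m+1}gu$. Otherwise $g$ contains $w_m$, and we finish it with $w_mgu$.
\end{proof}

Besides Menger's theorem, we use two classical results. The first is stated in the form of \cite[Theorem 1.4.3]{D}.

\begin{thm}[Mader \cite{M72}]\label{mader}
Let $q$ be a positive integer. Every graph of average degree $d\ge4q$ has a $(q+1)$-connected subgraph of average degree more than $d-2q$.
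\end{thm}

\begin{thm}[Wilson \cite{W}]\label{wilson}
For fixed $r$, an $S(2,r,v)$ exists for every sufficiently large $v\equiv1\pmod{r(r-1)}$.
\end{thm}

\section{Shadows of hypergraphs without long Berge cycles}\label{s3}

Fix $2\le t\le r$ and put
\[
a=\frac1{k-2}\binom{k-1}{t}=\frac{k^{t-1}}{t!}+O(k^{t-2}).
\]
Both theorems of this section follow from one statement.

\begin{prop}\label{core}
Let $\cH$ be a $2$-connected hypergraph of rank at most $r$ on $n\ge k$ vertices, with no Berge cycle of length at least $k$. Then $|\partial_t\cH|<a(n-1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{cycles}, assuming Proposition \ref{core}]
Let $Q$ be a block of $I(\cH)$. If $n_Q\le k-1$, then $|\partial_t\cH_Q|\le\binom{n_Q}{t}\le a(n_Q-1)$. Equality throughout requires either $n_Q=1$, or $n_Q=k-1$ and a complete $t$-shadow. If $n_Q\ge k$, the proposition gives $|\partial_t\cH_Q|<a(n_Q-1)$. With $c$ denoting the number of cut hyperedges, Lemma \ref{blocks} yields
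\[
|\partial_t\cH|\le\sum_Q|\partial_t\cH_Q|+2^rc\le a(n-1)-(a-2^r)c.
\]
Since $a>2^r$, the bound follows. In the case of equality, $\cH$ is connected, $c=0$, and every block with $n_Q>1$ has $k-1$ vertices and a complete $t$-shadow. These blocks are then the blocks of $\partial_2\cH$. Conversely, the hypergraphs described in the theorem attain the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
We may assume that $\cH$ is connected. The case $n\le k-1$ follows by comparing $\binom nt/n$ with $\binom{k-1}{t}/(k-1)$. Let $n\ge k$. A Berge cycle of length at least $k$ contains a Berge-$P_k$. So does a Berge cycle of length $k-1$ together with a path of $I(\cH)$ joining it to another vertex. Thus Theorem \ref{cycles} applies with $k-1$ in place of $k$, and
\[
|\partial_t\cH|\le\frac{n-1}{k-3}\binom{k-2}{t}<\frac n{k-1}\binom{k-1}{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
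Let $\cH$ be a counterexample with $n$ minimum, and put $G=\partial_2\cH$. By the deduction above, the inequality of Theorem \ref{cycles} holds for all hypergraphs with fewer than $n$ vertices. Let $d$ be the smallest number of common neighbours of two adjacent vertices. Every vertex has more than $d$ neighbours.

\begin{clm}\label{min}
Every nonempty vertex set $S$ meets at least $a(|S|-1)$ members of $\partial_t\cH$. Moreover, $d\ge k/2-O(1)$, and $d\ge0.57k$ if $t\ge3$.
\end{clm}

\begin{proof}[Proof of Claim]
The first statement is our assumption when $S=V(\cH)$. Otherwise it follows by applying the inequality to the restriction to $V(\cH)\setminus S$.

Let $u,v$ be adjacent vertices with $d$ common neighbours, and let $h$ contain both. Obtain $\cH'$ by deleting $h$ and identifying $u$ with $v$. Every Berge cycle of $\cH'$ gives one of at least the same length in $\cH$, because the merged vertex can be replaced by $u$, by $v$, or by the path $uhv$. Therefore $|\partial_t\cH'|\le a(n-2)$.

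Deleting $h$ removes at most $2^r$ members of the $t$-shadow. The identification removes at most $\binom d{t-2}$ members containing both $u$ and $v$, and merges at most $\binom d{t-1}$ pairs of members. Hence $\binom{d+1}{t-1}+2^r\ge a$. For $t=2$ this gives $d\ge k/2-O(1)$. For $t\ge3$ it gives $d\ge(t^{-1/(t-1)}-o(1))k$, and $t^{-1/(t-1)}\ge3^{-1/2}>0.57$.
\end{proof}

We now pass to a well-connected part of $G$ by a standard minimal separation argument. Put $s=5000r^4$. Let $R$ be a smallest nonempty vertex set having at most $2s$ neighbours outside itself; possibly $R=V(\cH)$. Let $U$ consist of $R$ and these neighbours. Then
\begin{equation}\label{sep}
\text{no set of at most $s$ vertices separates two vertices of $R$ in $G[U]$.}
\end{equation}
Indeed, otherwise one of the two sides contains at most $s$ vertices of $U\setminus R$. The part of $R$ on that side is smaller than $R$ and has at most $2s$ neighbours outside itself.

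Let $C=v_1h_1v_2\dots v_\ell h_\ell v_1$ be a longest Berge cycle with $V(C)\subseteq U$, with indices taken modulo $\ell$. We have $m<\ell<k$. For the lower bound, take $u\in R$, a neighbour $v$ and a hyperedge $h$ containing both, and apply Lemma \ref{detour} with $\cF=\{h\}$ and $Y=\emptyset$.

Until we say otherwise, \emph{blocked} and \emph{bad} refer to $\{h_1,\dots,h_\ell\}$, and all other hyperedges are called \emph{free}. There are at most $1000r^3$ bad vertices. A vertex is \emph{good} if it belongs to $R\setminus V(C)$ and is not bad. Thus all but $O(1)$ vertices of $U\setminus V(C)$ are good, and all neighbours of a good vertex lie in $U$. Our first aim is to show that there are no good vertices.

\begin{clm}\label{many}
Every good vertex $u$ has more than $d-6\eps k$ neighbours in $V(C)$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $J$ be obtained from $I(\cH)$ by deleting the vertices outside $U$ and the edges from $u$ to $h_1,\dots,h_\ell$. We show that no set $X$ of fewer than $5000r^3$ nodes other than $u$ separates $u$ from $C$ in $J$.

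Let $X^*$ consist of $u$, the vertices in $X$, and the vertices of the hyperedges in $X$. Then $|X^*|\le s$. Choose a neighbour $w\in R\setminus X^*$ of $u$ with $uw$ not blocked, and choose $w'\in(R\cap V(C))\setminus X^*$. By \eqref{sep}, a path of $G[U]-X^*$ joins $w$ to $w'$. Choosing a hyperedge for $uw$ and for each edge of this path gives a walk from $u$ to $C$ in $J-X$, as required.

By Menger's theorem, $J$ contains $5000r^3$ paths from $u$ to $C$ that share only $u$ and meet $C$ only at their ends. Each begins with $u$, a free hyperedge and another vertex. Discard the paths for which this other vertex is bad. Among the remaining paths, two end at nodes that enclose an arc of $C$ with at most $k/(4000r^3)\le m$ inner vertices. These two paths form an ear through $u$. By the choice of $C$, its weight is at most $m$. Let $ugv$ be the beginning of one of the two paths.

Suppose that the claim fails. Let $\cF$ and $Y$ be the sets of hyperedges and of vertices that lie on $C$ or on the ear. Each of $u,v$ lies in at most $\eps k+r(m+1)\le2\eps k$ pairs that are $\cF$-blocked. Every neighbour of $u$ has at least $6\eps k-m\ge5\eps k$ common neighbours with $u$ outside $Y$. Replace $ugv$ by the path from Lemma \ref{detour}. The new ear has weight more than $m$ and all its vertices are in $U$, contradicting the choice of $C$.
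\end{proof}

For a good vertex $u$, let $N_u$ be the set of indices $i$ such that some free hyperedge contains $u$ and $v_i$. Such a hyperedge is a \emph{witness} of $i$. By Claim \ref{many}, $|N_u|\ge d-7\eps k$. The choice of $C$ has two consequences.
\begin{itemize}
\item[(W1)] If $i,i+1\in N_u$, then every witness of $i$ equals every witness of $i+1$.
\item[(W2)] If distinct $i,j\in N_u$ have distinct witnesses $g,g'$, then no free hyperedge contains both $v_{i+1}$ and $v_{j+1}$.
\end{itemize}
If (W1) failed, we could insert $u$ between $v_i$ and $v_{i+1}$. For (W2), such a free hyperedge $f$ would differ from $g$ and $g'$ by (W1). Then
\[
v_i\,g\,u\,g'\,v_j\,h_{j-1}\dots v_{i+1}\,f\,v_{j+1}\,h_{j+1}\dots v_i
\]
would be a longer Berge cycle.

Call an index $i$ a \emph{double} of $u$ if $i,i+1\in N_u$, and a \emph{gap} of $u$ if $i,i+1\notin N_u$. Let $\sigma_u$ be the number of $j\in N_u$ with $j-1\notin N_u$.

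\begin{clm}\label{alt}
For every good vertex $u$ we have $\sigma_u\ge d-8\eps k$.
\end{clm}

\begin{proof}[Proof of Claim]
If $v_{i+1}$ is bad for every double $i$, then $\sigma_u\ge|N_u|-O(1)$ and we are done. So let $i$ be a double with $v_{i+1}$ not bad, and let $g$ be the common witness of $i$ and $i+1$.

There are at least $d-2\eps k-r$ common neighbours $w\notin g$ of $u$ and $v_{i+1}$ for which neither $uw$ nor $wv_{i+1}$ is blocked. For such a $w$, take hyperedges $g_1\supseteq\{u,w\}$ and $g_2\supseteq\{w,v_{i+1}\}$. They are free and differ from $g$, and $g_1\ne g_2$ by (W1). Hence $w\in V(C)$, since otherwise $v_igug_1wg_2v_{i+1}$ would lengthen $C$.

Write $w=v_j$, so that $j\in N_u$. If $j-1\in N_u$, then $g_1$ is a witness of $j-1$ by (W1). In that case $g_2$ contradicts (W2) for the indices $i$ and $j-1$. Thus every such $w$ contributes to $\sigma_u$.
\end{proof}

\begin{clm}\label{nogood}
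There are no good vertices.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that there is one. Every good $u$ satisfies $\sigma_u\le\ell/2<k/2$. Claims \ref{min} and \ref{alt} therefore give $t=2$ and $\sigma_u\ge(1/2-9\eps)k$. In particular $\ell\ge0.98k$. The doubles and gaps of $u$ together number $\ell-2\sigma_u\le18\eps k$. We first prove the following.
\begin{itemize}
\item[$(*)$] Let $u,u'$ be distinct good vertices and let $f,f'$ be hyperedges. After possibly interchanging $u$ and $u'$, there are $j\in N_u$ and $j'\in N_{u'}$ with $j'-j\in\{1,2\}$ that have distinct witnesses, and such that none of $v_j,\dots,v_{j'}$ lies in $f\cup f'$.
\end{itemize}
There are at least $k/(4r)$ disjoint intervals of $2r+2$ consecutive indices. At most $36\eps k+2r$ of them contain a gap of $u$ or $u'$, or an index $i$ with $v_i\in f\cup f'$. In any other interval we can choose $r+1$ increasing indices, alternately from $N_u$ and $N_{u'}$, with consecutive differences at most $2$. Choose a witness for each. The witnesses are not all equal, since a hyperedge has at most $r$ vertices. Two consecutive ones therefore differ, which proves $(*)$.

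We draw two conclusions.

\emph{(a) No two good vertices are joined by a Berge path that has one or two hyperedges, all of them free, and all its vertices in $U\setminus V(C)$.} Otherwise, apply $(*)$ with $\{f,f'\}$ the set of these hyperedges. The two witnesses extend the path to an ear of weight at least $2$, whose ends enclose at most one vertex. It follows from (a) that each vertex of $U\setminus V(C)$ shares a free hyperedge with at most one good vertex.

\emph{(b) Each index is a double of at most one good vertex.} Suppose that $i$ is a double of $u$ and of $u'$, with witnesses $f$ and $f'$. By (a), $f\ne f'$. Take $j,j'$ and their witnesses $g,g'$ from $(*)$. Then
\[
v_i\,f\,u\,g\,v_j\,h_{j-1}\dots v_{i+1}\,f'\,u'\,g'\,v_{j'}\,h_{j'}\dots v_i
\]
is a Berge cycle of length at least $\ell+1$, a contradiction.

We now count the edges of $G[U]$. Only $O(k)$ are blocked, and we divide the others as follows.
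\begin{itemize}
\item By (a), none joins two good vertices, and only $O(k)$ meet the $O(1)$ vertices of $U\setminus V(C)$ that are not good.
\item For a good vertex $u$, the quantity $2|N_u|$ is at most $\ell$ plus the number of doubles of $u$. By (b), at most $\ell(|U|-\ell)/2+\ell/2$ edges join good vertices to $V(C)$.
\item Fix a good vertex $u$. By (W2), each vertex of $\{v_{i+1}:i\in N_u\}$ shares a free hyperedge with at most $r$ other vertices of this set. Since $|N_u|\ge0.49k$, at most $\binom\ell2-k^2/10$ edges lie inside $V(C)$.
\end{itemize}
Altogether,
\[
e(G[U])\le\frac{\ell(|U|-1)}2-\frac{k^2}{10}+O(k).
\]
Claim \ref{min} applied to $R$ gives $e(G[U])\ge(k-1)|U|/2-O(k)$. Since $\ell\le k-1$, this is a contradiction.
\end{proof}

By Claim \ref{nogood}, $d\le|U|\le\ell+O(1)\le k+O(1)$. Every member of $\partial_t\cH$ that meets $R$ lies in $U$. By Claim \ref{min}, the set $U$ therefore contains at least $|U|k^{t-1}/t!-O(k^{t-1})$ members of $\partial_t\cH$. Comparing this with $\binom{|U|}{t}\le|U|^t/t!$ gives $|U|=k+O(1)$, and shows that only $O(k^{t-1})$ of the $t$-subsets of $U$ are missing from $\partial_t\cH$. A nonadjacent pair lies in $\binom{|U|-2}{t-2}$ missing $t$-sets. Consequently $U$ contains only $O(k)$ nonadjacent pairs, and $\ell=k-O(1)$.

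Let $D=z_1f_1z_2\dots z_pf_pz_1$ be a longest Berge cycle of $\cH$ with $V(D)\supseteq V(C)$. Then $k-O(1)\le p<k$. Since $V(D)$ has only $O(1)$ vertices outside $U$, for every set $\cF$ of at most $3k$ hyperedges,
\begin{equation}\label{dense}
\text{all but $O(k)$ pairs in $V(D)$ are edges of $G$ that are not $\cF$-blocked.}
\end{equation}

\begin{clm}\label{few}
Every vertex $u\notin V(D)$ has at most $\eps k/r$ neighbours in $V(D)$.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose not. We find a set $L$ of at least $\eps k/(2r^2)$ indices and distinct hyperedges $g_i\supseteq\{u,z_i\}$ for $i\in L$, such that each $g_i$ is either $f_i$ or not on $D$. If $u$ lies in at least $\eps k/(2r^2)$ of the $f_i$, we take these. Otherwise $u$ is joined to at least $\eps k/(2r)$ vertices of $D$ by hyperedges not on $D$, and we choose among those greedily.

By \eqref{dense}, there are distinct $i,j\in L$ such that $z_{i+1}$ and $z_{j+1}$ lie in a hyperedge $f$ that is neither on $D$ nor among the chosen hyperedges. The Berge cycle
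\[
z_i\,g_i\,u\,g_j\,z_j\,f_{j-1}\dots z_{i+1}\,f\,z_{j+1}\,f_{j+1}\dots z_i
\]
contains $V(D)$ and $u$, contradicting the choice of $D$.
\end{proof}

In particular, a vertex outside $V(D)$ lies in at most $\eps k/r$ of the $f_i$, so it lies in at most $\eps k$ pairs blocked by them. Since $n\ge k>p$, there is a vertex $u\notin V(D)$. It has a neighbour $v\notin V(D)$ such that $u$ and $v$ lie in a hyperedge $g$ not on $D$. As $I(\cH)$ is $2$-connected, there are two disjoint paths from $\{u,v\}$ to $D$. Choose them with minimum total length.

We extend these paths to an ear of weight at least $m$. Suppose first that they contain more than $m$ vertices outside $V(D)$. If $g$ is on neither path, join them by $ugv$. If $g$ is on one of them, say the path starting at $v$, then minimality forces $g$ to follow $v$ immediately. In this case we drop $v$ and join $u$ to $g$.

Suppose next that the paths contain at most $m$ vertices outside $V(D)$. Let $\cF$ and $Y$ be the sets of hyperedges and of vertices on $D$ or on the two paths. Each of $u,v$ lies in at most $\eps k+rm$ pairs that are $\cF$-blocked. By Claim \ref{few}, every neighbour of $u$ has at least $d-\eps k/r-m\ge5\eps k$ common neighbours with $u$ outside $Y$. Lemma \ref{detour} now joins $v$ to $u$ and gives the required ear.

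Let $x,y$ be the end nodes of the ear. Its weight is less than $k$, since it lies on a cycle. If one of the arcs of $D$ between $x$ and $y$ has fewer than $m/2$ inner vertices, we replace that arc by the ear.

Otherwise, orient $D$, and let $X$ and $X'$ consist of the first $\lfloor m/4\rfloor$ vertices after $x$ and after $y$, respectively. By \eqref{dense}, some $w\in X$ and $w'\in X'$ lie in a hyperedge $f$ that is neither on $D$ nor on the ear. Follow the ear from $x$ to $y$, go backwards along $D$ to $w$, use $f$ to reach $w'$, and go forwards along $D$ to $x$.

In both cases we lose fewer than $m/2$ vertices and gain at least $m$. The resulting Berge cycle has length at least $p+m/2\ge k$. This contradiction proves the proposition.
\end{proof}

\section{Connected linear hypergraphs without long Berge paths}\label{s4}

From now on $r\ge3$. We first describe the construction. Take copies of an $S(2,r,v)$ with $v\le k/2$, and identify one vertex from each copy. A Berge path visits at most two copies, so it has at most $2v-1<k$ vertices. If $v-1$ divides $n-1$, this gives $v(n-1)/(r(r-1))$ hyperedges.

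For any other large $n$, delete a non-shared vertex and its hyperedges from each of $O_k(1)$ copies. Since $v-1$ and $v-2$ are coprime, this reaches every large order at a cost of $O_k(1)$ hyperedges. By Theorem \ref{wilson}, we can always choose $v\ge k/2-r^2$. This proves the sharpness statements following Theorem \ref{conn}.

The next lemma is the reason that linear hypergraphs behave differently from graphs.

\begin{lemma}\label{hubs}
Let $\cH$ be an $n$-vertex linear $r$-graph with no Berge cycle of length at least $k$. If $A$ is a set of at most $2k^2$ vertices, then at most $6\lceil\sqrt k\rceil n+O_k(1)$ hyperedges meet $A$.
\end{lemma}

\begin{proof}
Only $O_k(1)$ hyperedges contain two vertices of $A$. From each hyperedge $h$ with $h\cap A=\{b\}$, choose a pair in $h\setminus A$ and give it the colour $b$. This is possible because $r\ge3$. By linearity, the chosen pairs form a properly edge-coloured simple graph $F$ of maximum degree at most $|A|$.

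Put $q=\lceil\sqrt k\rceil$. A subgraph of $F$ with more than $6qn$ edges has a subgraph of minimum degree more than $6q$. There we can greedily find a path with $3q$ edges of distinct colours. Deleting the vertices of this path removes $O_k(1)$ edges. Hence, if $e(F)-6qn$ exceeds a suitable constant depending on $k$, we can find $2q|A|^{3q}$ vertex-disjoint paths of this kind. Some $2q$ of them have the same colour sequence $b_1,\dots,b_{3q}$.

Let $i\le q$ and $j\ge2q+1$. The hyperedges that correspond to the edges $i,\dots,j$ of any one of these paths form a Berge path from $b_i$ to $b_j$. It has $j-i>q$ inner vertices, all outside $A$. Use a different one of the $2q$ paths for each consecutive pair in the cyclic sequence
\[
b_1,\ b_{2q+1},\ b_2,\ b_{2q+2},\ \dots,\ b_q,\ b_{3q}.
\]
We obtain a Berge cycle of length more than $2q^2\ge k$, a contradiction.
\end{proof}

\begin{lemma}\label{three}
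If a $2$-connected hypergraph has three Berge cycles of length at least $2k/5$ that are disjoint in its incidence graph, then it contains a Berge-$P_k$.
\end{lemma}

\begin{proof}
Let the cycles be $C_1,C_2,C_3$. It suffices to find a path in the incidence graph that contains two of them entirely and at least half of the vertices of the third.

Take two disjoint paths from $C_1$ to $C_2\cup C_3$ with no inner node on the cycles. If they end on different cycles, join them by an arc of $C_1$ containing at least half of $V(C_1)$, and traverse $C_2$ and $C_3$ at the two ends.

So assume that both paths end on $C_2$. Traverse $C_3$ and follow a path from it until we first meet $C_1$, $C_2$ or one of the two paths. If we meet an inner node of one of the paths, continue along that path to $C_1$. By symmetry, we may assume that we have now arrived at a node $z$ of $C_1$. One of the two paths is unused and starts at a node other than $z$. Reach its start along an arc containing at least half of $V(C_1)$, follow the path, and traverse $C_2$.
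\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Put $v=\lfloor k/2\rfloor$, and note that $|\partial_2\cH|=\binom r2e(\cH)$. If $\cH$ has no Berge cycle of length more than $v$, then Theorem \ref{cycles} gives $|\partial_2\cH|\le v(n-1)/2$, as required.

So let $B$ be a block of $I(\cH)$ containing a Berge cycle of length at least $v+1$. This cycle shares at most one node with any cycle in another block. Since $I(\cH)$ is connected, some path contains all nodes of both cycles. Therefore the Berge cycles in the other blocks have length at most $v'=k-v-1$. By Theorem \ref{cycles},
\[
|\partial_2\cH_Q|\le\frac{v'}2(n_Q-1)\qquad\text{for all }Q\ne B.
\]

Let $\cH'$ be the linear $r$-graph on the vertices of $B$ formed by the hyperedges of $B$ that are not cut hyperedges. Take a maximal family of disjoint cycles in $I(\cH')$, each with at least $2k/5$ vertices. By Lemma \ref{three}, the family has at most two members. Its vertex set $A$ thus has size less than $2k$.

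The hyperedges of $\cH'$ that miss $A$ contain no Berge cycle of length at least $2k/5$. By Theorem \ref{cycles} and Lemma \ref{hubs},
\[
|\partial_2\cH'|\le\Bigl(\frac k5+O(\sqrt k)\Bigr)n_B+O_k(1)\le\frac{v'}2(n_B-1)+O_k(1).
\]
Each cut hyperedge covers $\binom r2\le v'/2$ pairs. Lemma \ref{blocks} now gives
\[
|\partial_2\cH|\le\frac{v'}2(n-1)+O_k(1).
\]
If $k$ is odd, then $v'=v$ and we are done. If $k$ is even, then $v'=v-1$, so the right side is less than $v(n-1)/2$ for large $n$.
\end{proof}

\section{$2$-connected linear hypergraphs without long Berge cycles}\label{s5}

Here we need long paths with prescribed ends.

\begin{lemma}\label{piece}
Let $\cH$ be a linear $r$-graph with no Berge cycle of length at least $k$, and suppose that $G=\partial_2\cH$ has average degree $d\ge k/3$. Then there is a set $U$ of non-isolated vertices, with $2\le|U|\le2k^2$, that has the following property. For any distinct $x,y\in U$ and any hyperedges $f,f'$, some Berge path from $x$ to $y$ avoids $f$ and $f'$ and has at least $d-O(\sqrt k)$ defining vertices, all in $U$.
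\end{lemma}

\begin{proof}
By Theorem \ref{cycles}, $d<k$. Put $q=\lceil\sqrt k\rceil$. Consider any vertex set $U$ such that $G[U]$ is $(q+1)$-connected and has average degree at least $0.3k$. Let $\cH'$ be the restriction to $U$ of $\cH$ with $f$ and $f'$ deleted.

No set $X$ of at most $q/(2r)$ nodes separates two vertices in $I(\cH')$. To see this, let $X^*$ consist of the vertices in $X$ and the vertices of the hyperedges in $X\cup\{f,f'\}$. Then $|X^*|\le q$. Hence $G[U]-X^*$ is connected, and every vertex of $U$ has a neighbour in it.

\begin{clm}\label{sparse}
Let $P$ be a longest Berge cycle of $\cH'$, or a longest Berge path from $x$ to $y$ in $\cH'$. If $P$ has fewer than $k$ vertices, then $G[U\setminus V(P)]$ has $O(\sqrt k)|U|$ edges.
\end{clm}

\begin{proof}[Proof of Claim]
By Theorem \ref{cycles}, $\cH'$ has a Berge cycle of length at least $k/4$. Two disjoint paths join $\{x,y\}$ to this cycle, so in either case $P$ has at least $k/8$ vertices.

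Let $D$ be a cycle of $I(\cH')$ that is disjoint from $P$ and has at least $q$ vertices. By Menger's theorem, there are at least $q/(2r)$ disjoint paths between $P$ and $D$. Two of them have ends on $P$ that enclose only $O(\sqrt k)$ vertices. Reroute $P$ through these two paths and an arc containing at least half of $V(D)$. The maximality of $P$ gives $|V(D)|=O(\sqrt k)$.

Delete the hyperedges of $P$ from $\cH'$ and restrict to $U\setminus V(P)$. By Theorem \ref{cycles}, the resulting $2$-shadow has $O(\sqrt k)|U|$ edges. The hyperedges of $P$, together with $f$ and $f'$, cover only $O(k)=O(|U|)$ further pairs.
\end{proof}

By Theorem \ref{mader}, we can choose $U$ with $G[U]$ being $(q+1)$-connected and of average degree at least $d-2q$. Suppose that $|U|>2k^2$, and apply Claim \ref{sparse} to a longest cycle $P$, for any choice of $f,f'$. At least $(d/2-O(\sqrt k))|U|$ edges then join $V(P)$ to $U\setminus V(P)$. The set $V(P)$, together with the $k^2$ vertices of $U\setminus V(P)$ that have the most neighbours in it, spans a subgraph of average degree at least $d-O(\sqrt k)$. Applying Theorem \ref{mader} to this subgraph, we may assume that $|U|\le2k^2$, that $G[U]$ is $(q+1)$-connected, and that its average degree is at least $d-O(\sqrt k)$.

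Now let $x,y,f,f'$ be given, and let $P$ be a longest Berge path from $x$ to $y$ in $\cH'$. Put $p=|V(P)|$. We may assume that $p<k$.

A vertex $u\in U\setminus V(P)$ cannot be joined to two consecutive vertices of $P$ by hyperedges of $\cH'$ that are not on $P$. Indeed, these hyperedges would be distinct by linearity, and we could insert $u$. Together with Claim \ref{sparse}, this gives
\[
e(G[U])\le\binom p2+\frac{p+1}2(|U|-p)+O(\sqrt k)|U|\le\bigl(p+O(\sqrt k)\bigr)\frac{|U|}2.
\]
Hence $p\ge d-O(\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoconn}]
For the upper bound, let $d=r(r-1)e(\cH)/n$ be the average degree of $\partial_2\cH$. We may assume that $d\ge k/2$. Let $U_1$ be the set given by Lemma \ref{piece}, and let $\cH_2$ consist of the hyperedges that miss $U_1$. Since $n$ is large, Lemma \ref{hubs} shows that $\partial_2\cH_2$ has average degree at least $d-O(\sqrt k)$. Apply Lemma \ref{piece} to $\cH_2$ to obtain a set $U_2$, which is disjoint from $U_1$.

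Choose two disjoint paths from $U_1$ to $U_2$ in $I(\cH)$ with minimum total length. By minimality, only their first hyperedges can contain two vertices of $U_1$, and only their last hyperedges can contain two vertices of $U_2$.

Use Lemma \ref{piece} to join the two ends in $U_1$ while avoiding the first hyperedges. Likewise, join the two ends in $U_2$ within $\cH_2$ while avoiding the last hyperedges. The four paths have no hyperedge in common, so they form a Berge cycle of length at least $2d-O(\sqrt k)$. Therefore $d\le k/2+O(\sqrt k)$.

For the lower bound, let $v$ be the largest integer with $v\le k/2$ and $v\equiv1\pmod{r(r-1)}$. Take Steiner systems of orders $v$ and $v-r(r-1)$ that share two vertices $x,y$ and are otherwise disjoint. From each, delete the hyperedge containing both $x$ and $y$. The union is linear.

The union is also $2$-connected, since each piece is. Indeed, deleting one node from a piece destroys only $O(1)$ adjacencies at each remaining vertex, so any two remaining vertices still have a common neighbour. A Berge cycle visits at most two pieces, and hence has length at most $2v-2<k$.

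The numbers $v-2$ and $v-2-r(r-1)$ are coprime, so we can obtain every large order $n$. The number of hyperedges is at least $(k/2-O(1))n/(r(r-1))$.
\end{proof}

\section{Concluding remarks}

We have not tried to optimize $k_0(r)$. For $t=r$, Theorem \ref{old} shows that $k\ge r+3$ is enough. For $t=2$, the threshold must be at least quadratic. Let $q=r-1$ be a prime power, and consider the dual of an affine plane of order $q$. This is a linear $r$-graph with $q^2$ hyperedges whose $2$-shadow is $q^2$-regular. For $k=q^2+1$ it has no Berge cycle of length at least $k$, yet its $2$-shadow has $(k-1)n/2$ edges. It would be interesting to know whether $k_0(r)=O(r^2)$.

Theorem \ref{twoconn} is only asymptotic in $k$. We expect that the term $O(\sqrt k)$ can be replaced by $O(1)$, which would match our construction.

Finally, one can ask for connected versions of Corollary \ref{design} with $\lambda=1$ and $3\le t<r$. The extreme cases $t=r$ and $t=2$ are Theorems \ref{zgz} and \ref{conn}, and they have different extremal structures. We expect that, for every $t<r$, designs of order about $k/2$ sharing one vertex are asymptotically optimal.

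\end{document}
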